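\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title{Splitting types of normal bundles of smooth rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all $r\ge3$, which vector bundles are normal bundles of smooth nondegenerate rational curves in $\PP^r$. Sacchiero answered this question for immersed curves. We show that embedded curves satisfy exactly one further condition, a bound on the gap between the two largest summands. For each splitting type which violates it, we find the least possible multiplicity of the worst singular point.
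\end{abstract}

\maketitle

\section{Introduction and the statement of the results}
\subsection{Background and the main theorem}
We work over $\CC$. Let $\varphi\colon\PP^1\to\PP^r$, $r\ge 3$, be a nondegenerate immersion of degree $d$. Its normal bundle splits as
\[
N_\varphi\cong\bigoplus_{i=1}^{r-1}\cO_{\PP^1}(d+b_i),
\]
where
\begin{equation}\label{eq:adm}
2\le b_1\le\cdots\le b_{r-1}\qquad\text{and}\qquad b_1+\cdots+b_{r-1}=2d-2 .
\end{equation}
We call $[b_1,\dots,b_{r-1}]$ the \emph{type} of $\varphi$. The type governs the deformations of the curve through assigned points, and it stratifies the Hilbert scheme of smooth rational curves. The first question about this stratification is which strata are nonempty.

In $\PP^3$ the stratification was described by Ghione--Sacchiero \cite{gs} and Eisenbud--Van de Ven \cite{ev1,ev2}. In particular, apart from the twisted cubic, the types of smooth space curves are those with $b_1\ge3$. For arbitrary $r$, Sacchiero proved in 1980 that every sequence \eqref{eq:adm} is the type of an immersion (\cite{sac}, see also \cite[\S3.3]{clv}). All but one of the coordinates of his examples have a common factor, and its roots are mapped to a single point, so these curves are usually singular. Later work treats the general curve \cite{ran} and shows that the strata can be reducible \cite{ar,cr}. Describing the strata is listed as an open problem in the recent survey \cite[\S3.3]{clv}. We know of no earlier determination of the types of smooth curves for arbitrary $r$. The answer is the following.

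\begin{theo}\label{main}
Let $r\ge3$ and let $[b_1,\dots,b_{r-1}]$ satisfy \eqref{eq:adm}. There is a smooth nondegenerate rational curve of degree $d$ in $\PP^r$ of this type if and only if at least one of the following holds:
\begin{enumerate}
\item $b_1\ge3$;
\item $b_{r-1}-b_{r-2}\le d-r$.
\end{enumerate}
\end{theo}

\begin{rema}
For $r=3$ the theorem recovers the list of \cite{gs,ev1}. As in \cite{ev1,cr}, we regard a summand of the conormal bundle as a curve in the dual space. Summands with $b_i=2$ give conics, which are also the source of the basic examples of \cite{cr}. The theorem concerns nonemptiness only. We do not determine the components of the strata or their dimensions.
\end{rema}

Here is an outline of the proof. If $b_1=2$, the curve projects isomorphically onto a conic (Lemma \ref{lem:conic}). The first $r-2$ summands single out an intermediate projection. We bound its ramification by comparison with the conic (Lemma \ref{lem:ram}). What remains of these summands is filtered by line bundles, and differentiation induces a Higgs field which links consecutive ones (Lemma \ref{lem:higgs}). The two estimates together give condition (2). For the converse, we obtain all types satisfying (2) by joining two ramified curves along a common coordinate. The other types satisfying (1) are found on tangent developables (\S\ref{sec:exist}).

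The same argument measures how singular a curve of an excluded type must be.

\begin{theo}\label{main2}
Suppose that $[b_1,\dots,b_{r-1}]$ satisfies \eqref{eq:adm}, but neither \textup{(1)} nor \textup{(2)}. Put
\[
m=b_{r-1}-(d-r)-1,
\]
so that $m\ge b_{r-2}\ge2$. Then the image of every nondegenerate immersion of this type has a point of multiplicity at least $m$. There is such an immersion whose image has one point of multiplicity $m$ and is smooth elsewhere.
\end{theo}

In \S\ref{sec:sing} we prove Theorem \ref{main2}. We also deduce the sharp upper bound on the summands of the normal bundle of a smooth rational curve (Corollary \ref{cor:max}).

\section{The proof of necessity in Theorem \ref{main}}\label{sec:nec}
We shall need ramified maps as well as immersions, so we work with spaces of rational functions. Let $K=\CC(x)$ be the function field of $\PP^1$. A prime denotes $d/dx$. We write $\cO=\cO_{\PP^1}$ and $\omega=\omega_{\PP^1}$. For a sheaf $E$, the symbol $E_K$ denotes its generic fibre, and $\mu(E)$ denotes its slope.

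Let $V\subset K$ be a complex vector space of finite dimension at least two. It defines a nondegenerate map $\varphi_V$ from $\PP^1$ to the projective space whose linear forms are the elements of $V$. For $z\in\PP^1$, let
\[
\nu_0^V(z)<\nu_1^V(z)<\cdots
\]
be the orders at $z$ of the nonzero elements of $V$. The degree and the total ramification of $\varphi_V$ are
\[
d(V)=-\sum_z\nu^V_0(z),\qquad \kappa(V)=\sum_z\bigl(\nu^V_1(z)-\nu^V_0(z)-1\bigr).
\]

\begin{defi}\label{def:type}
Let $C_V\subset M_V\subset V\otimes\cO$ be the subbundles with generic fibres
\begin{align*}
(M_V)_K&=\Bigl\{\sum v_i\otimes a_i\in V\otimes K:\ \sum a_iv_i=0\Bigr\},\\
(C_V)_K&=\Bigl\{\sum v_i\otimes a_i\in V\otimes K:\ \sum a_iv_i=\sum a_iv_i'=0\Bigr\}.
\end{align*}
They have corank one and two, respectively. If $C_V\cong\bigoplus_{i=1}^k\cO(-b_i)$ with $b_1\le\dots\le b_k$, we call $[b_1,\dots,b_k]$ the \emph{type} of $V$.
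\end{defi}

Multiplying $V$ by a nonzero function changes neither $\varphi_V$ nor these bundles. By the Euler sequence $M_V=\varphi_V^*(\Omega^1(1))$, and $C_V$ is the kernel of the differential $M_V\to\omega\otimes\varphi_V^*\cO(1)$. Therefore
\begin{equation}\label{eq:deg}
\begin{gathered}
\deg M_V=-d(V),\qquad \deg (M_V/C_V)=d(V)-2-\kappa(V),\\
-\deg C_V=2d(V)-2-\kappa(V).
\end{gathered}
\end{equation}
If $\kappa(V)=0$, then $C_V=N_{\varphi_V}^\vee\otimes\varphi_V^*\cO(1)$, so the two notions of type agree.

Two further facts follow from the definition. For a subspace $W\subset V$ of dimension at least two,
\begin{equation}\label{eq:sub}
M_W=M_V\cap(W\otimes\cO),\qquad C_W=C_V\cap(W\otimes\cO).
\end{equation}
If $\nabla$ is the trivial connection on $V\otimes\cO$, then the Leibniz rule gives
\begin{equation}\label{eq:nabla}
\nabla C_V\subset M_V\otimes\omega .
\end{equation}

Throughout, $U=\langle1,x,x^2\rangle$. The map $\varphi_U$ parametrizes a conic, and $C_U\cong\cO(-2)$.

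\begin{lem}\label{lem:conic}
Let $S\subset C_V$ be a subbundle isomorphic to $\cO(-2)$. After multiplying $V$ by a nonzero function, we have $U\subset V$ and $S=C_U$.
\end{lem}
\begin{proof}
The space $S_K$ is spanned by an element $v_0\otimes1+v_1\otimes x+v_2\otimes x^2$ with $v_i\in V$. Put $F(t)=v_0+v_1t+v_2t^2\in K[t]$. By Definition \ref{def:type} and \eqref{eq:nabla}, both $F$ and $\partial F/\partial t$ vanish at $t=x$. Hence $F=v_2(t-x)^2$ with $v_2\ne0$. After dividing $V$ by $v_2$, the $v_i$ span $U$. Then $S\subset C_U$ by \eqref{eq:sub}, and both are line subbundles.
\end{proof}

\begin{lem}\label{lem:ram}
If $U\subset W$ and $\dim W=k+2$, then $\deg(M_W/C_W)\ge k-1$.
\end{lem}
\begin{proof}
For $z\in\PP^1$, put
\[
n_z=\nu_0^U(z)-\nu_0^W(z)\ge0,\qquad \kappa_z=\nu_1^W(z)-\nu_0^W(z)-1,
\]
and let $p_z$ be the number of orders of $W$ at $z$ which are less than $\nu_0^U(z)$. We claim that $p_z\le n_z-\kappa_z$. If $n_z=0$, then $p_z=0$, and $\kappa_z=0$ because $\varphi_U$ is unramified. If $n_z>0$, then $\nu_1^W(z)\le\nu_0^U(z)$, and
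\[
p_z\le 1+\nu_0^U(z)-\nu_1^W(z)=n_z-\kappa_z .
\]

The elements of $W$ of order at least $\nu_0^U(z)$ at $z$ form a subspace of codimension $p_z$. A function which satisfies this condition at every $z$ is a polynomial of degree at most two. So
\[
k-1=\dim W/U\le\sum_z p_z\le d(W)-2-\kappa(W),
\]
and we conclude by \eqref{eq:deg}.
\end{proof}

The next lemma uses the filtration which appears in the classical proof of the Pl\"ucker formulas (cf.\ \cite[Chapter 2, \S4]{gh}). It is important for us that the subsheaves need not be saturated.

\begin{lem}\label{lem:higgs}
Let $T$ be a vector space of dimension $j+1\ge2$. Let $A\subset B\subset T\otimes\cO$ be coherent subsheaves of ranks $j$ and $j+1$ such that $\nabla A\subset B\otimes\omega$. If $A_K$ contains no nonzero vector of $T$, then
\[
\deg B-\deg A\ge\mu(A)+j+1 .
\]
\end{lem}
\begin{proof}
Define $K$-subspaces of $E_0=T\otimes K$ by $E_1=A_K$ and
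\[
E_{i+1}=\{a\in E_i:\ a'\in E_i\}\qquad(i\ge1).
\]
Differentiation induces injective $K$-linear maps $E_i/E_{i+1}\to E_{i-1}/E_i$, so all these quotients have dimension at most one. A subspace closed under differentiation is spanned by constant vectors, as one sees by differentiating its reduced echelon basis. Hence $E_{i+1}\ne E_i$ whenever $E_i\ne0$. It follows that $\dim E_i=j+1-i$ for $0\le i\le j+1$.

Put $A_i=A\cap E_i$ and $B_i=B\cap E_i$, and let $\alpha_i$ and $\beta_i$ be their degrees. For $i\ge1$ the sheaves $A_i\subset B_i$ have the same rank, so $\alpha_i\le\beta_i$. For $1\le i\le j$, the connection induces a nonzero $\cO$-linear map of line bundles
\[
A_i/A_{i+1}\longrightarrow(B_{i-1}/B_i)\otimes\omega .
\]
Thus $\alpha_i-\alpha_{i+1}+2\le\beta_{i-1}-\beta_i$. For $1\le l\le j$, the sum of the first $l$ of these inequalities gives
\[
\alpha_1-\alpha_{l+1}+2l\le\beta_0-\beta_l\le\beta_0-\alpha_l .
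\]
In other words, $\deg B-\deg A\ge(\alpha_l-\alpha_{l+1})+2l$. Since $\alpha_{j+1}=0$, the average over $l=1,\dots,j$ is the required inequality.
\end{proof}

\begin{prop}\label{prop:alt}
Let $\varphi\colon\PP^1\to\PP^r$ be a nondegenerate immersion of degree $d$ and type $[b_1,\dots,b_{r-1}]$, with $b_1=2$. Then either $b_{r-1}-b_{r-2}\le d-r$, or some point of $\PP^r$ has at least $b_{r-1}-(d-r)-1$ preimages.
\end{prop}
\begin{proof}
Write $\varphi=\varphi_V$ and fix a splitting of $C_V$. By Lemma \ref{lem:conic} we may assume that $U\subset V$ and that the first summand is $C_U$. Let $D\subset C_V$ be the sum of the first $r-2$ summands. Then
\begin{equation}\label{eq:D}
\deg D=-(2d-2-b_{r-1}),\qquad \deg(M_V/D)=d-2-b_{r-1}.
\end{equation}
By \eqref{eq:sub} we have $D\cap(U\otimes\cO)=C_U$. So $H=D_K+U\otimes K$ has dimension $r$ and is a hyperplane of $V\otimes K$. Let $W=V\cap H$ be its space of constant vectors. It contains $U$, and we write
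\[
\dim W=k+2,\qquad j=r-2-k\ge0 .
\]
Since $U\otimes K\subset W\otimes K\subset H$, the space $W\otimes K$ is the sum of $U\otimes K$ and $D_K\cap(W\otimes K)$. The latter therefore has dimension $k$. It lies in $(C_W)_K$, which also has dimension $k$. As $C_W$ and $D$ are subbundles,
\begin{equation}\label{eq:CW}
C_W=D\cap(W\otimes\cO).
\end{equation}

Suppose first that $j=0$. Then $D=C_W$, and Lemma \ref{lem:ram} reads
\[
-d(W)+2d-2-b_{r-1}\ge r-3 .
\]
Equivalently, $d-d(W)\ge b_{r-1}-(d-r)-1$. The hyperplane $W\subset V$ cuts out a point of $\PP^r$, and $d-d(W)$ is the length of the fibre of $\varphi$ over this point. The fibre is reduced because $\varphi$ is an immersion. So the second alternative holds.

Now suppose that $j\ge1$. Put
\[
T=V/W,\qquad A=D/C_W,\qquad B=M_V/M_W .
\]
By \eqref{eq:sub} and \eqref{eq:CW}, $A\subset B$ are subsheaves of $T\otimes\cO$ of ranks $j$ and $j+1=\dim T$. By \eqref{eq:nabla} we have $\nabla A\subset B\otimes\omega$. The space $A_K=H/(W\otimes K)$ contains no nonzero constant vector, by the definition of $W$. Finally $\mu(A)\ge-b_{r-2}$, since $A$ is a quotient of $D$. Lemmas \ref{lem:ram} and \ref{lem:higgs} and \eqref{eq:D} now give
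\begin{align*}
d-2-b_{r-1}&=\deg(M_W/C_W)+\deg B-\deg A\\
&\ge(k-1)+(j+1-b_{r-2})=r-2-b_{r-2}.
\end{align*}
This is the first alternative.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
If (1) and (2) both fail, then $b_1=2$ and $b_{r-1}-(d-r)-1\ge b_{r-2}\ge2$. By Proposition \ref{prop:alt}, no immersion of this type is injective.
\end{proof}

\section{Construction of smooth curves}\label{sec:exist}
In this section we complete the proof of Theorem \ref{main}. In each construction we exhibit all summands but the last one, and then apply the following remark.

\begin{rema}\label{rem:split}
Let $C$ be a bundle of rank $k$ and degree $-(b_1+\dots+b_k)$ on $\PP^1$, where $b_1\le\dots\le b_k$. If $C$ has a subbundle $\bigoplus_{i<k}\cO(-b_i)$, then $C\cong\bigoplus_{i\le k}\cO(-b_i)$. Indeed, the quotient is $\cO(-b_k)$, and $H^1(\cO(b_k-b_i))=0$ for all $i$.
\end{rema}

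We begin with curves of given type and given ramification. Like Sacchiero's examples \cite{sac}, they are obtained by adding a coordinate with new poles.

\begin{lem}\label{lem:tower}
Let $k\ge0$ and $2\le b_1\le\dots\le b_k$. Suppose that
\[
0\le\kappa\le\sum_{i=1}^k(b_i-2)\qquad\text{and}\qquad\kappa\equiv\sum_{i=1}^kb_i\pmod2 .
\]
Then there is a space $W\supset\langle1,x\rangle$ of dimension $k+2$ and type $[b_1,\dots,b_k]$ with $\kappa(W)=\kappa$. In particular, $\varphi_W$ is birational onto its image.
\end{lem}
\begin{proof}
We construct $W$ so that its elements have at most a simple pole at infinity. Then $\varphi_W$ can be ramified only at the finite poles of elements of $W$. At such a point $\nu_1^W\le0$, and $\nu_0^W$ and $\nu_1^W$ depend only on the polar parts of the elements of $W$.

For $k=0$ we take $\langle1,x\rangle$. Let $k\ge1$. If $\kappa\ge b_k-2$, put $\kappa_0=\kappa-(b_k-2)$. Otherwise let $\kappa_0\in\{0,1\}$ have the parity of $\sum_{i<k}(b_i-2)$. In both cases induction gives a space $W_0$ of type $[b_1,\dots,b_{k-1}]$ with $\kappa(W_0)=\kappa_0$. The number $\varepsilon=\kappa-\kappa_0$ satisfies
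\[
-1\le\varepsilon\le b_k-2,\qquad\varepsilon\equiv b_k\pmod2 .
\]
We set $W=W_0\oplus\CC h$ for a function $h$ chosen as follows. Below, $z_1,\dots,z_n$ are distinct points of $\CC$ at which all elements of $W_0$ are regular.

If $\varepsilon\ge0$, put $n=(b_k-\varepsilon)/2\ge1$ and
\[
h=(x-z_1)^{-\varepsilon-1}+\sum_{i=2}^n(x-z_i)^{-1}.
\]
Then $d(W)=d(W_0)+n+\varepsilon$ and $\kappa(W)=\kappa_0+\varepsilon$.

If $\varepsilon=-1$, then $\kappa_0=1$. So $\varphi_{W_0}$ is ramified at a single point $z_0\in\CC$, where its first two orders are $\nu$ and $\nu+2\le0$. Put $n=(b_k-1)/2$ and
\[
h=(x-z_0)^{\nu+1}+\sum_{i=1}^n(x-z_i)^{-1}.
\]
Then $d(W)=d(W_0)+n$ and $\kappa(W)=0$.

In both cases $\kappa(W)=\kappa$, and \eqref{eq:deg} gives $\deg C_W=\deg C_{W_0}-b_k$. Since $C_{W_0}$ is a subbundle of $C_W$, Remark \ref{rem:split} applies.
\end{proof}

For plane curves, duality triples the range of $\kappa$.

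\begin{lem}\label{lem:plane}
Let $b\ge2$, $0\le\kappa\le3(b-2)$ and $\kappa\equiv b\pmod2$. There is a space $W$ of dimension three and type $[b]$ such that $\kappa(W)=\kappa$ and $\varphi_W$ is birational onto its image.
\end{lem}
\begin{proof}
When $\dim W=3$, the line subbundle $C_W\subset W\otimes\cO$ parametrizes the dual curve. By \eqref{eq:deg}, we must find a rational plane curve of class $b$ and degree $n=(b+\kappa+2)/2$. If $\kappa\le b-2$, Lemma \ref{lem:tower} provides one. Otherwise $b<n\le2b-2$. Lemma \ref{lem:tower}, applied to the type $[n]$ and the ramification $2b-2-n$, then gives a rational plane curve of degree $b$ and class $n$. By biduality its dual curve has degree $n$ and class $b$.
\end{proof}

The next lemma joins two possibly singular curves into a smooth one.

\begin{lem}\label{lem:join}
Suppose that $\varphi_{W_1}$ and $\varphi_{W_2}$ are birational onto their images. Then there is a space $V$ with
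\[
\dim V=\dim W_1+\dim W_2-1,\qquad d(V)=d(W_1)+d(W_2),
\]
such that $\varphi_V$ is an embedding and $C_V$ has a subbundle isomorphic to $C_{W_1}\oplus C_{W_2}$.
\end{lem}
\begin{proof}
Let $\Sigma_i\subset\PP^1$ be the finite set of points at which $\varphi_{W_i}$ is ramified or which have the same image as another point. Divide $W_i$ by a general element. Then $1\in W_i$, and the poles of $W_i$ are simple and form a set $P_i$ of $d(W_i)$ points disjoint from $\Sigma_i$. After pulling back $W_2$ by a general automorphism of $\PP^1$, we may assume that $P_1\cup\Sigma_1$ and $P_2\cup\Sigma_2$ are disjoint.

Put $V=W_1+W_2$. A function in $W_1\cap W_2$ has no poles, so $W_1\cap W_2=\CC$. Hence $V$ has the stated dimension and degree.

At a point of $P_1\cup P_2$, the first two orders of $V$ are $-1$ and $0$. Any other point lies outside $\Sigma_1$ or outside $\Sigma_2$, so the first two orders there are $0$ and $1$. Thus $\varphi_V$ is an immersion.

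We check that it is injective. The set $P_1\cup P_2$ is the preimage of the hyperplane defined by $1\in V$. Two distinct points outside this set with the same image would lie in $\Sigma_1\cap\Sigma_2$, which is empty. The set $P_1$ is mapped into the linear subspace cut out by $W_2$, by the restriction of $\varphi_{W_1}$, and this restriction is injective. The same holds with the indices exchanged. The two linear subspaces are disjoint. So $\varphi_V$ is an embedding.

Finally, the fibres of the subbundles $C_{W_1}$ and $C_{W_2}$ of $C_V$ at a point $z$ meet inside $W_1\cap W_2=\CC$. The constant $1$ belongs to the fibre of $M_{W_i}$ only if $z\in P_i$. So the two fibres meet in zero for every $z$.
\end{proof}

\begin{prop}\label{prop:small}
Every sequence \eqref{eq:adm} with $b_{r-1}-b_{r-2}\le d-r$ is the type of a smooth nondegenerate rational curve in $\PP^r$.
\end{prop}
\begin{proof}
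Put
\[
s_1=\sum_{i=1}^{r-3}(b_i-2),\qquad s_2=3(b_{r-2}-2).
\]
Since $\sum_{i=1}^{r-1}(b_i-2)=2(d-r)$, the hypothesis says that $b_{r-1}-2\le s_1+s_2$, and the two sides have the same parity. If $s_1$ and $s_2$ are both odd, then $b_{r-1}$ is even and $b_{r-1}\ge b_{r-2}\ge3$, so $b_{r-1}-2\ge2$. In all cases we can therefore write
\[
b_{r-1}-2=\kappa_1+\kappa_2,\qquad 0\le\kappa_i\le s_i,\qquad\kappa_i\equiv s_i\pmod2 .
\]
Lemmas \ref{lem:tower} and \ref{lem:plane} give spaces $W_1$ and $W_2$, of types $[b_1,\dots,b_{r-3}]$ and $[b_{r-2}]$, with $\kappa(W_i)=\kappa_i$. Let $V$ be the space given by Lemma \ref{lem:join}. It has dimension $r+1$, and by \eqref{eq:deg}
\[
-\deg C_V=2d(W_1)+2d(W_2)-2=\sum_{i=1}^{r-2}b_i+\kappa_1+\kappa_2+2=\sum_{i=1}^{r-1}b_i .
\]
So $d(V)=d$, and $V$ has the required type by Remark \ref{rem:split}.
\end{proof}

It remains to treat the types with $b_1\ge3$ and a large last gap. We look for them on a developable surface. Developables also underlie the analysis of space curves in \cite{gs,ev1}.

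\begin{prop}\label{prop:large}
Every sequence \eqref{eq:adm} with $b_1\ge3$ and $b_{r-1}-b_{r-2}>d-r$ is the type of a smooth nondegenerate rational curve in $\PP^r$.
\end{prop}
\begin{proof}
Choose distinct points $z_1,\dots,z_{r-2}\in\CC$, and put
\[
h_i=(x-z_i)^{2-b_i},\qquad V=U\oplus\langle h_1,\dots,h_{r-2}\rangle .
\]
The auxiliary curve $\varphi_V\colon\PP^1\to\PP^r$ has degree
\[
e=2+\sum_{i=1}^{r-2}(b_i-2)=2d-2r+4-b_{r-1}\le d,
\]
where we used $b_{r-1}\ge d-r+4$. Let $\cT\subset V^\vee\otimes\cO$ be the annihilator of $C_V$. This is the rank two bundle whose fibres are the tangent lines of $\varphi_V$. We will show that a general section $f$ of $\cT(d)\subset V^\vee\otimes\cO(d)$ defines the required curve.

\emph{Step 1: $f$ defines an embedding of degree $d$.}
The two partial derivatives of a homogeneous parametrization of $\varphi_V$ give an injection $\cO(1-e)^{\oplus2}\to\cT$. So both summands of $\cT(d)$ have positive degree. Hence the restriction of a section to any subscheme of length two can be prescribed. In particular a general $f$ vanishes nowhere, and it defines a map of degree $d$.

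Let $y\ne z$ be points of $\PP^1$. Among the nowhere vanishing sections, consider those for which $f(y)$ and $f(z)$ are proportional. They form the empty set, a set of codimension two, or a set of codimension one, according as $\cT_y\cap\cT_z$ has dimension $0$, $1$ or $2$. The intersection is zero for general $(y,z)$, because $\dim V\ge4$ and general double points impose independent conditions on a linear series on a curve. If $y$ is not one of the $z_i$, the image of $\cT_y$ in $U^\vee$ is the tangent line to the conic at $y$. So $y\mapsto\cT_y$ is birational onto its image, and $\cT_y=\cT_z$ for only finitely many pairs $y\neq z$. A dimension count now shows that a general $f$ is injective.

Let $\theta\colon\cT\to\bigl((V^\vee\otimes\cO)/\cT\bigr)\otimes\omega$ be the map induced by $\nabla$. It is nonzero, since $\cT$ is not constant. Suppose that $f$ is ramified at $y$. In a local coordinate and a local trivialization of $\cO(d)$, this means that $f'(y)\in\CC f(y)$. It forces $\theta_y(f(y))=0$, which is a nontrivial condition on $f(y)$ for all but finitely many $y$. Moreover, once $f(y)$ is fixed, $f'(y)$ ranges over a coset of the two-dimensional space $\cT_y$, so that $f'(y)\in\CC f(y)$ is a further condition. Thus ramification at $y$ has codimension at least one for every $y$, and at least two for all but finitely many $y$. So a general $f$ is an immersion.

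\emph{Step 2: the type of $f$.}
For $1\le i\le r-2$, put
\[
a_i(t)=(t-z_i)^{b_i}\Bigl(h_i(x)-h_i(t)-h_i'(t)(x-t)-\tfrac12h_i''(t)(x-t)^2\Bigr).
\]
This is the sum of $(t-z_i)^{b_i}h_i(x)$ and a polynomial in $t$ of degree at most two with coefficients in $U$. We regard it as a map $\cO(-b_i)\to V\otimes\cO$, with $t$ the coordinate on $\PP^1$. For $t\ne z_i$, including $t=\infty$, its value is a nonzero multiple of $h_i$ modulo $U$. For $t=z_i$, its value is a nonzero multiple of $(x-z_i)^2\in U$, because $b_i\ge3$. As the $z_i$ are distinct, the $a_i$ are independent at every point. They span a subbundle
\[
D\cong\bigoplus_{i=1}^{r-2}\cO(-b_i)\subset V\otimes\cO .
\]

For general $t$, the function $a_i(t)\in V$ vanishes to order at least three at $x=t$. The functional $f(t)\in\cT_t$ is a combination of $v\mapsto v(t)$ and $v\mapsto v'(t)$, and so $f'(t)$ is a combination of these and $v\mapsto v''(t)$. Hence $f$ and $f'$ both annihilate $D$. This means that $D$ is a subbundle of $N_f^\vee\otimes\cO(d)\subset V\otimes\cO$, a bundle of rank $r-1$ and degree $-(2d-2)$. By Remark \ref{rem:split},
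\[
N_f^\vee\otimes\cO(d)\cong\bigoplus_{i=1}^{r-1}\cO(-b_i).
\]
A nonzero linear form vanishing on the curve would give a nonzero section of this bundle. So the curve is nondegenerate.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
If (2) holds, apply Proposition \ref{prop:small}. If (1) holds and (2) does not, apply Proposition \ref{prop:large}.
\end{proof}

\section{Singularities of curves of the excluded types}\label{sec:sing}
We now show that the number of preimages in Proposition \ref{prop:alt} cannot be increased.

\begin{proof}[Proof of Theorem \ref{main2}]
An immersion of $\PP^1$ is birational onto its image and has smooth branches. So the multiplicity of a point of the image is its number of preimages, and the first assertion is Proposition \ref{prop:alt}.

For the second, take by Lemma \ref{lem:tower} a space $W$ of type $[b_1,\dots,b_{r-2}]$ with $\kappa(W)=\sum_{i\le r-2}(b_i-2)$. By \eqref{eq:deg},
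\[
d(W)=\sum_{i=1}^{r-2}b_i-r+3=d-m .
\]
Let $g_1,\dots,g_r$ be binary forms of degree $d-m$ which define $\varphi_W$. Let $p$ and $h$ be general binary forms of degrees $m$ and $d$, and put
\[
\varphi=(pg_1:\dots:pg_r:h).
\]
This is a nondegenerate map of degree $d$. The preimage of $(0:\dots:0:1)$ consists of the $m$ roots of $p$, and $\varphi$ is unramified there because these roots are simple. Since $\varphi_W$ is birational onto its image, it fails to embed only finitely many subschemes of length two. These avoid the roots of $p$, and the general form $h$ separates each of them. So $\varphi$ is an immersion, and it is injective away from the roots of $p$. Its twisted conormal bundle contains $C_W$ as a subbundle, so $\varphi$ has the required type by Remark \ref{rem:split}.
\end{proof}

\begin{exam}
\begin{enumerate}
\item The type $[2,\dots,2,2(d-r)+2]$ is excluded for every $d>r$, and it has $m=d-r+1$. Thus rational normal curves are the only smooth nondegenerate rational curves whose normal bundle has at least $r-2$ summands $\cO(d+2)$.
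\item The table lists all excluded types in $\PP^4$ of degree at most eight.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$d$ & type & $m$\\
\hline
$5$ & $[2,2,4]$ & $2$\\
$6$ & $[2,2,6]$ & $3$\\
$7$ & $[2,2,8]$ & $4$\\
$7$ & $[2,3,7]$ & $3$\\
$8$ & $[2,2,10]$ & $5$\\
$8$ & $[2,3,9]$ & $4$\\
\hline
\end{tabular}
\end{center}
The types $[2,3,5]$ and $[2,4,8]$ give equality in condition (2). In Proposition \ref{prop:small}, the first is obtained by joining a conic and the dual of a nodal cubic.
\end{enumerate}
\end{exam}

For immersions, the largest value of $b_{r-1}$ is $2d-2r+2$. For smooth curves we get the following bound.

\begin{coro}\label{cor:max}
Let $d\ge r\ge3$. Among smooth nondegenerate rational curves of degree $d$ in $\PP^r$, the largest value of $b_{r-1}$ is
\[
\max\Bigl\{\,2d-3r+4,\ \ 2+\Bigl\lfloor\frac{3(d-r)}{2}\Bigr\rfloor\Bigr\}.
\]
\end{coro}
\begin{proof}
Put $n=d-r$. If $b_1\ge3$, then $b_{r-1}\le2d-2-3(r-2)$, which is the first number. Otherwise Theorem \ref{main} gives $b_{r-1}-b_{r-2}\le n$, while \eqref{eq:adm} gives $b_{r-1}+b_{r-2}\le2n+4$. So $b_{r-1}$ is at most the second number.

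The type $[2,\dots,2,\,2+\lceil n/2\rceil,\,2+\lfloor3n/2\rfloor]$ satisfies (2), so the second number is attained. If the first number is larger, then it is at least three, and the type $[3,\dots,3,\,2d-3r+4]$ satisfies (1).
\end{proof}

\end{document}
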